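\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bG}{\mathbf{G}}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cores}{cor}
\newcommand{\proofstep}[1]{\par\medskip\noindent\textbf{#1}\par\nobreak
  \smallskip\noindent\ignorespaces}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em,itemsep=2pt,topsep=4pt}
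\title{Blocks with one simple module\\and nilpotent covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Zhang and Zhou recently showed that a $p$-block with a single simple module is
Morita equivalent to a block of a solvable group. We give a short proof that
constructs no equivariant bimodules. We enlarge the group, keeping the Morita
equivalence class of the block, until an orbit of components lies in a normal
subgroup with a nilpotent block. The theorem of K\"ulshammer and Puig then
removes these components. We also shorten the proof of the second theorem of
Zhang and Zhou, which recognizes nilpotent blocks from their Morita equivalence
class in characteristic~$p$.
\end{abstract}

\section{Introduction}

Let $l(b)$ denote the number of simple modules of a $p$-block $b$. Nilpotent
blocks have $l(b)=1$ by a theorem of Puig \cite{Puig88}. They are not the only
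such blocks, and Sambale \cite{Sambale} has found others in solvable groups of
arbitrarily large $p$-length.

Kessar and Linckelmann predicted that, up to Morita equivalence, all blocks with
$l(b)=1$ occur in $p$-solvable groups; see \cite[Introduction]{MNS}. Jiang,
Zhang and Zhou \cite{JZZ} confirmed this for abelian defect groups. The general
case is the main theorem of Zhang and Zhou \cite[Theorem~1.1]{ZZ}, and our
purpose is to give a simpler proof of it. Throughout, $\cO$ is a complete
discrete valuation ring of characteristic zero whose residue field $k$ is
algebraically closed of characteristic $p$. We do not need $\cO$ to be large.

\begin{theorem}\label{thm:solvable}
Let $b$ be a block of $\cO G$, where $G$ is a finite group. If $l(b)=1$, then
$\cO Gb$ is Morita equivalent over $\cO$ to a block algebra $\cO Hf$ of a finite
solvable group $H$. One can arrange that $O_{p'}(H)$ is central and that $f$ is
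the idempotent of a linear character of $O_{p'}(H)$.
\end{theorem}

We also give a shorter deduction of \cite[Theorem~1.2]{ZZ} from this result.

\begin{theorem}\label{thm:nilpotent}
A block algebra $kGb$ that is Morita equivalent to the group algebra $kP$ of a
finite $p$-group belongs to a nilpotent block.
\end{theorem}

The proof of Theorem~\ref{thm:solvable} in \cite{ZZ} attaches to each component
of $G$ a Morita bimodule with a projective action of the automorphisms. It
carries this structure through tensor powers and central quotients, and extends
it to $G$ by graded Morita theory. We work with groups instead. The only
property of a component that we need is the following one, where a nilpotent
cover is a suitable overgroup in which the block becomes nilpotent
(Definition~\ref{def:cover}).

\begin{proposition}\label{prop:local}
Let $c$ be a faithful block of a quasisimple group $X$ such that $\IBr(c)$ is a
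single $\Aut(X)_c$-orbit. Then $(X,c)$ has a nilpotent cover, or $p=5$ and
$X\cong 6.A_6$.
\end{proposition}

The new step is Lemma~\ref{lem:affine}. By adjoining a group of affine
functions, it turns a nilpotent cover into a \emph{normal} subgroup with a
nilpotent block. All questions of equivariance are then settled by the usual
K\"ulshammer--Puig theorem. The group $6.A_6$ is absorbed by the final
application of Sambale's theorem on fully ramified Brauer characters.

The deep inputs are the K\"ulshammer--Puig theorem, Sambale's theorem, and
results on quasisimple groups from \cite{MNS} and the preprint \cite{JZZ}. All
of them are also used in \cite{ZZ}, and those after the first depend on the
classification of finite simple groups. We do not use inertial blocks or the
fact that the components have abelian defect groups, and we quote no result
proved in \cite{ZZ}.

Several ideas come from earlier work. Blocks covered by nilpotent blocks were
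studied by Puig \cite{Puig11}. The covers for groups of Lie type are those of
\cite[Proposition~3.1]{ZZ}, and the opening reductions of
Section~\ref{sec:reduction} are the standard ones, as in \cite[Section~4]{ZZ}.
Lemma~\ref{lem:affine} is a group-theoretic form of Cohen--Montgomery duality
\cite{CM}, which appears at the level of algebras in \cite[Lemma~3.2]{ZZ}. A
related extension occurs in Gagola's embedding theorem; see \cite{Sambale}. For
Theorem~\ref{thm:nilpotent} we keep the strategy of \cite[Section~5]{ZZ}, which
tests derivations by group transfer. The saving there comes from
Proposition~\ref{prop:transfer}.

Section~\ref{sec:covers} shows how to remove an orbit of components, and
Section~\ref{sec:quasisimple} proves Proposition~\ref{prop:local}. The proof of
Theorem~\ref{thm:solvable} is completed in Section~\ref{sec:reduction}.
Sections~\ref{sec:transfer} and~\ref{sec:nilpotent} concern
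Theorem~\ref{thm:nilpotent} only.

\section{Nilpotent covers and component extensions}\label{sec:covers}

\subsection{Notation and standard facts}

Groups are finite unless they are algebraic groups. A block of $G$ is a
primitive central idempotent of $\cO G$, or its image in $kG$. We write
$b\sim b'$ if the block algebras are Morita equivalent over $\cO$; this implies
$l(b)=l(b')$. The ring $\cO$ contains all roots of unity of order prime to $p$,
so a linear character $\lambda$ of a $p'$-group $Z$ has an idempotent
$e_\lambda\in\cO Z$. A block of a quasisimple group $X$ is \emph{faithful} if it
lies over a faithful character of $O_{p'}(Z(X))$.

Let $\nu(G)$ be the product of the orders of the nonabelian composition factors
of $G$, with multiplicities. Then $\nu(G)=\nu(M)\nu(G/M)$ for $M\unlhd G$.
Intersecting a composition series with a subgroup $I$ shows that
$\nu(I)\le\nu(G)$.

Let $f$ be a block of $M\unlhd G$ with stabilizer $I$ in $G$. By the
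Fong--Reynolds theorem \cite[Theorem~6.8.3]{Linckelmann}, the relative trace is
a bijection from the blocks of $I$ covering $f$ to the blocks of $G$ covering
$f$, and corresponding blocks are Morita equivalent. Together with
\cite[Theorems~1.8 and~1.12]{KP}, this gives the following statement.

\begin{theorem}[K\"ulshammer--Puig]\label{thm:KP}
Suppose that $f$ is nilpotent with defect group $Q$, and let $b$ be a block of
$G$ covering $f$. Then $b\sim b'$ for a block $b'$ of a group $G'$ having normal
subgroups $Z'\le M'$ such that $Z'$ is a central $p'$-subgroup, $M'/Z'\cong Q$,
and $G'/M'\cong I/M$. In particular, $\nu(G')\le\nu(G/M)$.
\end{theorem}

We use four familiar properties of nilpotent blocks.
\begin{enumerate}[label=\textup{(N\arabic*)},leftmargin=3em]
\item Tensor products of nilpotent blocks are nilpotent. If $Z\le Z(G)$ and $b$
dominates the block $\bar b$ of $G/Z$, then $\IBr(b)=\IBr(\bar b)$, and $b$ is
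nilpotent exactly when $\bar b$ is \cite[Lemma~2]{Watanabe}.
\item If $G/M$ is a $p$-group, then a block of $M$ covered by a nilpotent block
of $G$ is nilpotent \cite[Lemma~2.2]{AnEaton}.
\item If $G/M$ is an abelian $p'$-group and one block of $G$ covering $f$ is
nilpotent, then all of them are. Indeed, these blocks differ by twists with
linear characters of $G/M$, and such twists commute with conjugation and with
the Brauer maps.
\item If $b$ has defect one, then $l(b)$ is the inertial index of $b$. Thus
$l(b)$ divides $p-1$, and $b$ is nilpotent exactly when $l(b)=1$.
\end{enumerate}

\begin{definition}\label{def:cover}
Let $c$ be a block of a quasisimple group $X$. A \emph{nilpotent cover} of
$(X,c)$ is a group $Y\unrhd X$, with an action of $\Aut(X)_c$ by automorphisms,
such that
\begin{enumerate}
\item $Y/X$ is an abelian $p'$-group;
\item the action extends the natural action on $X$, and the inner automorphism
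of $X$ given by $x\in X$ acts on $Y$ as conjugation by $x$;
\item every block of $Y$ covering $c$ is nilpotent.
\end{enumerate}
\end{definition}

\subsection{Adjoining affine functions}

In the next lemma $G$ need not be normal in $G^*$.

\begin{lemma}\label{lem:affine}
Let $G^*=NG$ be a group with $N\unlhd G^*$ and $G\le G^*$. Suppose that
$L=N\cap G$ is normal in $N$ and that $N/L$ is an abelian $p'$-group. Let $b$ be
a block of $G$ covering a block $d$ of $L$. If every block of $N$ covering $d$
is nilpotent, then $b$ is Morita equivalent to a block of a group $G'$ with
$\nu(G')\le\nu(G/L)$.
\end{lemma}

\begin{proof}
Put $T=N/L$, and let $\mu\le\cO^\times$ be the group of $|T|$-th roots of unity.
The bijection $nL\mapsto nG$ from $T$ to $G^*/G$ makes $G^*$ act on the set $T$.
Here $N$ acts by translations, $G$ acts by conjugation, and $G$ is the
stabilizer of $1$. The affine functions
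\[
W=\{\,t\mapsto\zeta\chi(t) : \zeta\in\mu,\ \chi\in\Hom(T,\mu)\,\}
\]
therefore form a $G^*$-stable abelian $p'$-group under pointwise multiplication.
Put $\widehat G=W\rtimes G^*$, and identify $\mu$ with the constant functions.

The subgroup $L$ centralizes $W$, and a translation multiplies each affine
function by a constant. Hence $L$ and $M=\mu\times N$ are normal in
$\widehat G$. The group $\widehat G/M$ has the abelian normal subgroup $W/\mu$
with quotient $G^*/N\cong G/L$. Thus $\nu(\widehat G/M)=\nu(G/L)$.

Let $\lambda$ be the character $w\mapsto w(1)$ of $W$. Its conjugates are the
evaluations at the points of $T$. Since $W$ separates these points, the
stabilizer of $\lambda$ in $\widehat G$ is $W\rtimes G$. The map
$a\mapsto ae_\lambda$ is an algebra isomorphism
\[
\cO G\longrightarrow\cO(W\rtimes G)e_\lambda .
\]
So $be_\lambda$ is a block of $W\rtimes G$, and its Fong--Reynolds correspondent
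$\widehat b$ in $\widehat G$ satisfies $\widehat b\sim b$.

Distinct conjugates of $e_\lambda$ are orthogonal, so
$\widehat be_\lambda=be_\lambda$ and $\widehat bde_\lambda=bde_\lambda\ne0$.
Consequently $\widehat b$ covers a block of $M=\mu\times N$ that covers $d$.
This block is nilpotent by hypothesis and (N1). Now apply
Theorem~\ref{thm:KP} to $\widehat b$ and $M\unlhd\widehat G$.
\end{proof}

\subsection{Removing an orbit of components}

Let $X$ be a component of $G$, and let $g_1,\dots,g_n$ be a left transversal of
$K=N_G(X)$ in $G$. The groups $X_i=g_iXg_i^{-1}$ commute with one another, and
their product $L$ is normal in $G$. Let $b$ be a block of $G$ covering a
$G$-stable block $d$ of $L$. Then $d$ covers a unique block $c$ of $X$, and $c$
is $K$-stable.

An action of $K$ on a group $Y$ induces an action of $G$ on $Y^n$. Namely, if
$gg_i=g_jh$ with $h\in K$, then $g$ sends the element $y$ of the $i$-th factor
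to the element $h\cdot y$ of the $j$-th factor. For $Y=X$, the map
\[
\pi:X^n\longrightarrow L,\qquad
(x_1,\dots,x_n)\longmapsto\prod_i g_ix_ig_i^{-1},
\]
is a $G$-equivariant epimorphism with central kernel. Since $d$ is $G$-stable,
the block of $X^n$ dominating $d$ is $c^{\otimes n}$.

\begin{lemma}\label{lem:orbit}
If $l(b)=1$, then $K$ is transitive on $\IBr(c)$.
\end{lemma}

\begin{proof}
Every member of $\IBr(d)=\IBr(c^{\otimes n})$ lies under the unique irreducible
Brauer character of $b$. By Clifford's theorem these members are $G$-conjugate.
So, for $\varphi,\psi\in\IBr(c)$, some $g\in G$ sends
$\varphi\times\dots\times\varphi$ to $\psi\times\dots\times\psi$. Comparing one
factor gives $h\in K$ with $h\cdot\varphi=\psi$.
\end{proof}

\begin{proposition}\label{prop:removal}
If $(X,c)$ has a nilpotent cover, then $b$ is Morita equivalent to a block of a
group $G'$ with $\nu(G')<\nu(G)$.
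\end{proposition}

\begin{proof}
Let $Y$ be a nilpotent cover. The group $K$ acts on $Y$ through $\Aut(X)_c$, so
$G$ acts on $Y^n$. In the action of $K$, the elements of $X$ act by conjugation.
The other components act trivially, because they centralize $X$. It follows
that, for $x\in X^n$, the element $\pi(x)$ acts on $Y^n$ as conjugation by $x$.
Hence
\[
\Delta=\{(x^{-1},\pi(x)):x\in X^n\}
\]
is a subgroup of $Y^n\rtimes G$ that centralizes $Y^n$. It is normalized by $G$
because $\pi$ is equivariant. Put $G^*=(Y^n\rtimes G)/\Delta$, and let $N$ be
the image of $Y^n$ in $G^*$.

As $\Delta\cap G=1$, we may regard $G$ as a subgroup of $G^*$. Then $G^*=NG$,
and $N\cap G=L$ is the image of $X^n$. Thus $N/L\cong(Y/X)^n$ is an abelian
$p'$-group. Moreover, $N$ is the quotient of $Y^n$ by the central subgroup
$\Delta\cap Y^n$. A block of $N$ covering $d$ is therefore dominated by a tensor
product of blocks of $Y$ covering $c$, and it is nilpotent by (N1).
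Lemma~\ref{lem:affine} gives a group $G'$ with $\nu(G')\le\nu(G/L)<\nu(G)$.
\end{proof}

\section{Blocks of quasisimple groups}\label{sec:quasisimple}

\subsection{The classification results}

In this section $\bG$ is a simple simply connected algebraic group in
characteristic $r$, and $F$ is a Steinberg endomorphism such that $\bG^F$ is
quasisimple. We say that a quasisimple group is \emph{of Lie type} if it is a
quotient of such a group $\bG^F$. We call a block $c$ of $X$ \emph{transitive}
if $\IBr(c)$ is a single $\Aut(X)_c$-orbit.

The next two theorems are the classification statements on which \cite{ZZ} also
relies, and we quote them in the form used there. The assertion about defect one
is recorded at the end of \cite[Section~2]{MNS}.

\begin{theorem}[Malle--Navarro--Sp\"ath]\label{thm:MNS}
Let $c$ be a faithful, transitive, nonnilpotent block of a quasisimple group $X$
with $p\nmid|Z(X)|$.
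\begin{enumerate}
\item The group $X$ is not of Lie type in characteristic $p$
\textup{\cite[Proposition~3.1]{MNS}}.
\item If $X$ is not of Lie type, then $c$ has defect one. Moreover, $X/Z(X)$ is
sporadic, alternating or the Tits group, or else $X\cong2.G_2(4)$
\textup{\cite[Proposition~2.6, Theorem~2.8, Proposition~2.11]{MNS}}.
\end{enumerate}
\end{theorem}

\begin{theorem}[Jiang--Zhang--Zhou]\label{thm:JZZ}
Let $r\ne p$, and let $b$ be a transitive nonnilpotent block of $\bG^F$.
\begin{enumerate}
\item If $F$ is a Frobenius endomorphism and
$\bG\hookrightarrow\widetilde\bG$ is a regular embedding, then $b$ is covered by
a nilpotent block of $\widetilde\bG^F$ \textup{\cite[Proposition~3.8]{JZZ}}.
\item If $\bG^F$ is a Suzuki or Ree group, then it is ${}^2G_2(q)$ and $p=2$
\textup{\cite[proof of Lemma~4.4]{JZZ}}.
\end{enumerate}
\end{theorem}

\subsection{Construction of the covers}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
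If $c$ is nilpotent, take $Y=X$. Assume that it is not. Put $S=X/Z(X)$ and
$\bar X=X/O_p(X)$. By (N1), the block $\bar c$ of $\bar X$ dominated by $c$ is
faithful, transitive and nonnilpotent. So Theorem~\ref{thm:MNS} applies to
$\bar c$.

\proofstep{Step 1. Groups of Lie type.}
Suppose that $\bar X$ is a quotient of $G=\bG^F$. Then $r\ne p$. The Schur
multiplier of $S$ is the product of the $r'$-group $Z(G)$ and an $r$-group
\cite[Section~6.1]{GLS}. Hence $X=G/Z$ for some $Z\le Z(G)$, and $\Aut(X)$ is
the stabilizer of $Z$ in $\Aut(G)$. The block $b$ of $G$ dominating $c$ is
transitive and nonnilpotent.

We first exclude $G={}^2G_2(q)$ with $p=2$. The principal block contains the
trivial Brauer character and others, so it is not transitive. Outside the
principal block, Ward's table \cite{Ward} shows that the characters of positive
defect have degree $q^3+1$ in the blocks of defect one, and degree
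$(q-1)(q^2-q+1)$ in the blocks of defect two. A block whose irreducible
characters all have the same degree is nilpotent \cite{OT}. So this case does
not occur, and $F$ is a Frobenius endomorphism by Theorem~\ref{thm:JZZ}(ii).

If $Z(\bG)=1$, the identity is a regular embedding, and
Theorem~\ref{thm:JZZ}(i) gives a contradiction. This removes the types with
exceptional graph automorphisms. In the remaining types we choose the regular
embedding as in \cite[pp.~873--874]{MalleSpath}. The group $\mathcal D$ of field
and graph automorphisms of $G$ then acts on $\widetilde G=\widetilde\bG^F$, and
the map $\widetilde G\rtimes\mathcal D\to\Aut(G)$ is surjective with kernel
$Z(\widetilde G)$. This kernel acts trivially on $\widetilde G$. So $\Aut(G)$
acts on $\widetilde G$, extending its action on $G$, and its inner automorphisms
act by conjugation.

Let $G_1/G$ be the Hall $p'$-subgroup of the abelian group $\widetilde G/G$. By
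Theorem~\ref{thm:JZZ}(i), (N2) and (N3), all blocks of $G_1$ covering $b$ are
nilpotent. Since $Z$ is central in $\widetilde G$, (N1) shows that $Y=G_1/Z$ is
a nilpotent cover of $(X,c)$.

\proofstep{Step 2. Covering groups of $A_6$.}
From now on $\bar X$ is not of Lie type, so $\bar c$ has defect one. By (N4),
$p$ is odd and $l(c)>1$. If $S=A_6=\mathrm{PSL}_2(9)$, then $\bar X$ is $3.A_6$
or $6.A_6$. Hence $p=5$ and $X=\bar X$. A faithful $5$-block of $3.A_6$ of
positive defect has Brauer characters of degrees $3$ and $6$, so it is not
transitive. This leaves the stated exception.

\proofstep{Step 3. The remaining groups.}
For the other groups in Theorem~\ref{thm:MNS}(ii) we have $|\Out(S)|\le2$.
Therefore $l(c)=2$, the group $\Aut(X)_c=\Aut(S)$ contains $S$ with index two,
and the outer automorphisms interchange the two Brauer characters.

We claim that $O_p(X)=1$. Otherwise $p$ divides the order of the Schur
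multiplier, so $p=3$ and $S$ is one of $A_7$, $M_{22}$, $J_3$, $McL$, $Suz$,
$O'N$, $Fi_{22}$, $Fi_{24}'$. The Brauer tree of $\bar c$ is then a line with
three vertices, whose two ends have the same degree. However, the covers of
these eight groups with center of order prime to $3$ have only the following
faithful characters of $3$-defect one \cite{Atlas}:
\[
\begin{array}{ll@{\qquad}ll}
A_7 & 6,\ 15,\ 21 & J_3 & 324,\ 2754,\ 3078\\
M_{22} & 21,\ 210,\ 231 & Suz & 18954,\ 189540,\ 208494\\
2.M_{22} & 120,\ 210,\ 330 & Fi_{22} & 360855,\ 577368,\ 938223,\\
 & & & 852930,\ 1876446,\ 2729376.
\end{array}
\]
No degree is repeated within a group, which proves the claim.

Thus $X=\bar X$. The automorphisms of $X$ fix the faithful character of $Z(X)$
under $c$, so they centralize $Z(X)$. If $Z(X)=1$, put $Y=\Aut(X)$. Otherwise
$S$ is not the Tits group, so $\Aut(S)\setminus S$ contains an involution $a$
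\cite{Atlas}, and we put $Y=X\rtimes\langle a\rangle$. In both cases $|Y:X|=2$
and $Y/Z(Y)=\Aut(X)$, which provides the required action on $Y$.

The two Brauer characters of $c$ induce the same irreducible Brauer character of
$Y$. So exactly one block of $Y$ covers $c$, and it has one simple module. Its
defect is one because $p$ is odd. By (N4) it is nilpotent, and $Y$ is a
nilpotent cover.
\end{proof}

\section{Proof of Theorem~\ref*{thm:solvable}}\label{sec:reduction}

We use the following result \cite[Theorem~1]{Sambale}, which completes work of
Navarro, Sp\"ath and Tiep \cite{NST}.

\begin{theorem}[Sambale]\label{thm:sambale}
Let $Z\unlhd G$, and let $\lambda\in\IBr(Z)$ be $G$-invariant. If $\lambda^G$ is
a multiple of an irreducible Brauer character, then $G/Z$ is solvable.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:solvable}]
Put $m(G)=|G:O_{p'}(Z(G))|$. Within the Morita equivalence class of the given
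block, choose $(G,b)$ so that $(\nu(G),m(G),|G|)$ is lexicographically minimal.
We show that we may take $H=G$ and $f=b$.

\proofstep{Step 1. Normal subgroups.}
Let $I$ be the stabilizer of a block of a normal subgroup covered by $b$. Then
$Z(G)\le I$, so $I<G$ would give $\nu(I)\le\nu(G)$ and $m(I)<m(G)$. By the
Fong--Reynolds theorem and minimality, every block covered by $b$ is $G$-stable.

Theorem~\ref{thm:KP}, applied to $Z=O_{p'}(G)$, gives a group $G'$ with
$\nu(G')\le\nu(G)$ and $m(G')\le|G:Z|$. Hence $Z$ is central. Let $\lambda$ be
the linear character of $Z$ under $b$. The algebra $\cO Gb$ is also a block
algebra of $G/\ker\lambda$, so $\lambda$ is faithful by the minimality of $|G|$.

\proofstep{Step 2. Components.}
Let $X$ be a component of $G$, and let $c$ be its block as in
Section~\ref{sec:covers}. The subnormal $p'$-subgroup $O_{p'}(Z(X))$ lies in
$Z$, so $c$ is faithful. It is transitive by Lemma~\ref{lem:orbit}. By
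Proposition~\ref{prop:removal} and the minimality of $\nu(G)$, it has no
nilpotent cover. Proposition~\ref{prop:local} now gives $p=5$ and
$X\cong6.A_6$. Writing $Q=O_p(G)$, we obtain
\[
F^*(G)=Q\times ZX_1\cdots X_t,
\]
where $t\ge0$, each $X_i$ is isomorphic to $6.A_6$ with $Z(X_i)\le Z$, and $p=5$
if $t>0$.

\proofstep{Step 3. Only one block lies over $\lambda$.}
We need two facts about $6.A_6$ from \cite{Atlas}. Its faithful irreducible
characters have degree $6$ or $12$. Its automorphisms that centralize the center
form the group $M_{10}$, whose Sylow $5$-subgroups are self-centralizing.

Choose Sylow $p$-subgroups $D_i$ of $X_i$. Then $D=QD_1\cdots D_t$ is a Sylow
$p$-subgroup of $F^*(G)$. Let $x\in C_G(D)$. Since $D_i$ is not central in
$X_i$, the element $x$ normalizes $X_i$. It centralizes $D_i$ and $Z(X_i)$, so
by the second fact it acts on $X_i$ like an element of $D_i$. Therefore
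\[
C_G(D)\le D_1\cdots D_t\,C_G(F^*(G))=D_1\cdots D_t\,Z(Q)\times Z.
\]
So $C_G(D)$ is the direct product of a $p$-group and $Z$, and the algebra
$kC_G(D)e_\lambda$ is local.

By the first fact, each block of $F^*(G)$ over $\lambda$ contains a character of
degree prime to $p$, and so has defect group $D$. Hence each block $b'$ of $G$
over $\lambda$ has a defect group containing $D$ \cite[Theorem~9.26]{Navarro}.
The elements $\Br_D(b')$ are then nonzero orthogonal idempotents of the local
algebra $kC_G(D)e_\lambda$. There is thus only one such block, and
$b=e_\lambda$.

As $l(b)=1$, the induced Brauer character $\lambda^G$ is a multiple of an
irreducible one. Theorem~\ref{thm:sambale} shows that $G/Z$, and hence $G$, is
solvable.
\end{proof}

\section{Transfer from centralizers}\label{sec:transfer}

Let $H$ be a solvable group in which $Z=O_{p'}(H)$ is central, and let $\lambda$
be a linear character of $Z$ such that $kHe_\lambda$ has a unique simple module.
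Put $N=O_p(H)$ and $\bar H=H/NZ$. Then $C_H(N)\le NZ$ and $O_p(\bar H)=1$.

For $Q\le N$, the corestriction $\cores_Q^N:\Hom(Q,k)\to\Hom(N,k)$ is
composition with the group transfer. If $Q\le M\le N$, it factors through
$\cores_Q^M$ and $\cores_M^N$. We use the basic facts on coprime action
\cite[Chapter~5]{Gorenstein} without further comment.

\begin{proposition}\label{prop:transfer}
If $g\in H\setminus NZ$, then $\cores_{C_N(g)}^N=0$.
\end{proposition}

The first lemma below extends \cite[Lemma~5.6]{ZZ} to all abelian normal
subgroups. The second, with its proof, is \cite[Lemma~5.7]{ZZ}.

\begin{lemma}\label{lem:abelian}
Let $Q\le N$, and let $R\unlhd N$ be abelian. Then $\cores_Q^N=0$ in each of the
following cases:
\begin{enumerate}
\item $R/(R\cap Q)$ is not cyclic;
\item $p$ is odd, $R$ is elementary abelian, and $R\nleq Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=|R:R\cap Q|$. A transversal of $R\cap Q$ in $R$ is also a transversal of
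$Q$ in $RQ$; let $w$ be the product of its elements. The transfer $RQ\to Q/Q'$
sends $x\in R$ to $x^m$. Writing $ut=(utu^{-1})u$ for $t$ in the transversal
shows that it sends $u\in Q$ to $u^m\cdot uwu^{-1}w^{-1}$.

In both cases $p$ divides $m$ and $x^{m}$ is a $p$-th power in $Q$. Also, the
product of all elements of $R/(R\cap Q)$ is trivial, so $w\in Q$. The image of
the transfer therefore lies in $\Phi(Q)/Q'$, and $\cores_Q^{RQ}=0$.
\end{proof}

\begin{lemma}\label{lem:coprime}
If $a\ne1$ is a $p'$-automorphism of $N$ and $Q=C_N(a)$, then $\cores_Q^N=0$.
\end{lemma}

\begin{proof}
Put $M=N_N(Q)>Q$. Then $M=Q[M,a]$, and $[M,a]$ centralizes $Q$. For
$\theta\in\Hom(Q,k)$, the homomorphism $\cores_Q^M\theta$ is $a$-invariant, so
it vanishes on $[M,a]$. On $Q$ it equals $|M:Q|\theta=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Suppose that $g\notin NZ$ and that the corestriction is nonzero. Choose a
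critical subgroup $C$ of $N$ \cite[Theorem~5.3.11]{Gorenstein}, and put
$C_0=Z(C)$. Thus $C$ is characteristic, $C/C_0$ is elementary abelian,
$[N,C]\le C_0$, and $p'$-automorphisms of $N$ act faithfully on $C$. Every
subgroup between $C_0$ and $C$ is normal in $N$.

\proofstep{Step 1. Odd $p$.}
An element $x\in C$ of order $p$ lies in the elementary abelian normal subgroup
$\Omega_1(\langle x\rangle C_0)$ of $N$. By Lemma~\ref{lem:abelian}(ii), $g$
lies in the normal subgroup $C_H(\Omega_1(C))$. The $p'$-elements of this
subgroup centralize $C$ \cite[Theorem~5.3.10]{Gorenstein}, hence $N$, and so
they lie in $Z$. Thus $C_H(\Omega_1(C))\le NZ$, a contradiction.

\proofstep{Step 2. For $p=2$, a noncyclic subgroup inverted by $g$.}
Now let $p=2$. The corestriction stays nonzero if we replace $g$ by a power. By
Lemma~\ref{lem:coprime}, the odd part of $g$ lies in $Z$. We may therefore
assume that the image $s$ of $g$ in $\bar H$ is an involution. Since
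$O_2(\bar H)=1$, the Baer--Suzuki theorem shows that $s$ inverts an element
$v\in\bar H$ of odd prime order $q$.

For commuting $x,y\in\bar H$, let $\beta(x,y)$ be the value of $\lambda$ on the
commutator of their lifts to $H/N$. The simple $kHe_\lambda$-modules are equal
in number to the classes of odd-order elements $x\in\bar H$ with
$\beta(x,C_{\bar H}(x))=1$ \cite{Conlon}. The identity is one such class, so
$\beta(v,y)\ne1$ for some $y\in C_{\bar H}(v)$. The element $h=y^{-1}y^s$
centralizes $v$, is inverted by $s$, and satisfies
$\beta(v,h)=\beta(v,y)^{-2}\ne1$. We may replace $h$ by its $q$-part. Since
$\beta$ is trivial on cyclic groups, $\langle v,h\rangle$ is not cyclic. Hence
$s$ inverts a subgroup $E\cong C_q\times C_q$ of $\bar H$.

We work in $H/Z$ from now on, and lift $E$ to it by the Schur--Zassenhaus
theorem. Then $E$ acts faithfully on $C$. For each abelian $R\unlhd N$ we have
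\begin{equation}\label{eq:ranks}
R/C_R(g)\text{ is cyclic},\qquad
R/C_R(z)\text{ has rank at most two for }z\in E.
\end{equation}
The first assertion is Lemma~\ref{lem:abelian}(i), and it also holds for $g^z$.
Thus $R/C_R(g^{-1}g^z)$ has rank at most two. The element $g^{-1}g^z$ is
congruent to $z^2$ modulo $N$, so its odd part generates an $N$-conjugate of
$\langle z\rangle$. This proves the second assertion.

\proofstep{Step 3. The group $E$ centralizes $C_0$.}
Suppose not. Both $C_0$ and $C$ are generated by the fixed points of the
subgroups of order $q$ in $E$. So there is such a subgroup $E_1$ for which
$B=\Omega_1([C_{C_0}(E_1),E])$ is nontrivial. As $C_B(E)=1$, we have $|B|\ge4$.
Since $E_1$ does not centralize $C$, there is a second such subgroup $E_2$ for
which $E$ does not centralize $C_C(E_2)$. Choose $x\in C_C(E_2)$ of least order
not fixed by $E$; then $E$ fixes $x^2$. Take $z\in E\setminus(E_1\cup E_2)$, and
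put $R=\langle x\rangle C_0$.

We have $C_B(z)=C_B(E)=1$. If $z$ fixed $xy$ with $y\in B$, then $x^{-1}x^z$
would lie in $B\cap C_C(E_2)=1$, and $E=E_2\langle z\rangle$ would fix $x$.
Hence the image of $\langle x\rangle B$ in $R/C_R(z)$ is elementary abelian of
rank at least three. This contradicts \eqref{eq:ranks}.

\proofstep{Step 4. The final contradiction.}
By Step~3, $E$ acts faithfully on the $\mathbb F_2\bar H$-module $U=C/C_0$. So
there are distinct subgroups $E_1,E_2$ of order $q$ such that
$U_i=[C_U(E_i),E]$ is nonzero for $i=1,2$. The involution $s$ preserves $U_i$,
and acts nontrivially on it because it inverts $E$. Choose $x_i\in C$ whose
image lies in $U_i$ and is not fixed by $s$.

The commutator pairing $U\times U\to C_0$ is $E$-invariant. As $E_1$ centralizes
$U_1$ and $U_2=[U_2,E_1]$, this pairing vanishes on $U_1\times U_2$. Thus
$R=\langle x_1,x_2\rangle C_0$ is an abelian normal subgroup of $N$. No nonzero
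vector of $R/C_0\cong C_2\times C_2$ is fixed by $s$, so $C_R(g)\le C_0$. Then
$R/C_R(g)$ is not cyclic, contrary to \eqref{eq:ranks}.
\end{proof}

\section{Proof of Theorem~\ref*{thm:nilpotent}}\label{sec:nilpotent}

\begin{proof}[Proof of Theorem~\ref{thm:nilpotent}]
Lift $b$ to $\cO G$. Since $l(b)=1$, Theorem~\ref{thm:solvable} gives
$b\sim e_\lambda$ for a pair $(H,\lambda)$ as in Section~\ref{sec:transfer}. We
keep the notation of that section and prove that $\bar H=1$. Let $V$ be the
simple $kHe_\lambda$-module, put $\mathcal E=\End_k(V)$, and let
$\rho:kH\to\mathcal E$ be the representation. The group $H$ acts on $kH$ and
$\mathcal E$ by conjugation, and $NZ$ acts on $V$ by scalars.

\proofstep{Step 1. Classes in $H^1(H,\mathcal E)$ are scalar on $N$.}
For an algebra $A$ and an $A$-module $V$, the map $HH^1(A)\to\Ext^1_A(V,V)$
given by $-\otimes_AV$ is compatible with Morita equivalences. For a group
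algebra it is the map on first group cohomology induced by the representation.
For $kP$ and its trivial module it is surjective, because the augmentation
$kP\to k$ splits as a map of conjugation modules. Consequently
\[
\rho_*:H^1(H,kH)\longrightarrow H^1(H,\mathcal E)
\]
is surjective.

As an $N$-module, $kH$ is the direct sum of the permutation modules on the
$N$-classes $g^N$. On such a summand, $\rho$ is the augmentation multiplied by
$\rho(g)$. Under Shapiro's isomorphism, the augmentation induces the
corestriction from $C_N(g)$. So the restriction to $N$ of any class in
$H^1(H,\mathcal E)$ is a sum of homomorphisms
\[
\bigl(\cores_{C_N(g)}^N\theta_g\bigr)\,\rho(g)\in\Hom(N,\mathcal E),
\qquad\theta_g\in\Hom(C_N(g),k).
\]
By Proposition~\ref{prop:transfer}, only elements $g\in NZ$ contribute. The
restriction therefore takes values in $k\cdot\mathrm{id}_V$.

\proofstep{Step 2. A class that is not scalar on $N$.}
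This step is a cohomological version of \cite[Lemma~5.4]{ZZ}. Suppose that
$\bar H\ne1$, and choose a nontrivial normal $p'$-subgroup $T$ of $\bar H$. The
direct summand $\mathcal E_1=[\mathcal E,T]$ of $\mathcal E$ has no nonzero
$T$-fixed vector. So it contains no nonzero scalar, and
$H^2(H/N,\mathcal E_1)=0$. By the inflation--restriction sequence, every
$H$-equivariant homomorphism $N\to\mathcal E_1$ is the restriction of a class in
$H^1(H,\mathcal E)$. By Step~1, every such homomorphism is zero.

On the other hand, $T$ acts nontrivially on $N/\Phi(N)$. So the direct summand
$U=[k\otimes N/\Phi(N),T]$ of $k\otimes N/\Phi(N)$ is nonzero. The module
$U\otimes V$ lies over $\lambda$, and hence has $V$ as a quotient. This gives a
nonzero $kH$-homomorphism $U\to\mathcal E$, whose image lies in $\mathcal E_1$.
Composing it with the natural map $N\to U$ gives a nonzero $H$-equivariant
homomorphism $N\to\mathcal E_1$, a contradiction.

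Thus $H=N\times Z$, and $\cO Gb$ is Morita equivalent over $\cO$ to $\cO N$. A
block with this property is nilpotent by \cite[Theorem~8.2]{Puig99}.
\end{proof}

\end{document}
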